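\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\scal}{\mathrm{scal}}

\begin{document}

\title[Classification of warped product Einstein metrics]{A short proof of the He--Petersen--Wylie classification of warped product Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Petersen and Wylie showed that a complete, simply connected, non-trivial $(\lambda,n+m)$-Einstein manifold with harmonic Weyl tensor and vanishing radial Weyl curvature is a warped product over an interval with Einstein fiber. They also determined the sign of the Ricci curvature of the fiber when $\lambda\ge0$. We give a short proof of the whole theorem, including the case of non-empty boundary. It rests on the Ricci identity, uniqueness for ordinary differential equations, and a covering argument. Real analyticity, the structure theory of Codazzi tensors, volume comparison and the splitting theorem are not needed.
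\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a connected Riemannian manifold of dimension $n\ge3$ which is complete as a metric space and may have boundary. Given $\lambda\in\mathbb R$ and $m>0$, the triple $(M,g,w)$ is called a \emph{$(\lambda,n+m)$-Einstein manifold} if $w$ is a smooth function which is positive in the interior, vanishes on $\partial M$, and solves
\begin{equation}\label{QE}
m\Hess w=w(\Ric-\lambda g).
\end{equation}
It is \emph{non-trivial} if $w$ is not constant. For integers $m>1$, this is the condition for $g+w^2g_F$ to be Einstein for a suitable $m$-dimensional fiber $F$; see \cite{KK,HPW}. In \cite{CSW} it is called the $m$-quasi Einstein equation.

We are concerned with solutions of the form
\begin{equation}\label{WP}
g=\df t^2+\psi^2(t)g_L,\qquad w=w(t).
\end{equation}
When \eqref{WP} is asserted globally, $t$ ranges over a closed interval, possibly unbounded, in whose interior $\psi$ and $w$ are positive. Each finite endpoint is of one of two kinds. At a \emph{boundary end}, $w=0$ and $\psi>0$. At a \emph{pole}, $\psi=0$ and $w>0$, the fiber $L$ is a round sphere, and the corresponding copy of $L$ is collapsed to a smooth interior point.

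Our aim is a simple proof of the main theorem of \cite{HPW}, where it is stated for $m>1$. As usual, $W$ is the Weyl tensor, and it is called \emph{harmonic} if the Cotton tensor vanishes.

\begin{theorem}[He--Petersen--Wylie]\label{main}
Let $(M,g,w)$ be a simply connected, non-trivial $(\lambda,n+m)$-Einstein manifold. Then $W$ is harmonic and $W(\nabla w,\cdot,\cdot,\nabla w)=0$ if and only if $(M,g,w)$ is globally of the form \eqref{WP} with $\Ric_L=\kappa g_L$ for a constant $\kappa$. In this case, if $\lambda\ge0$ then $\kappa\ge0$, and if $\lambda\geq 0$ and $\kappa=0$ then $\psi$ is constant, so that $g$ is a Riemannian product.
\end{theorem}

\begin{remark}
In \cite{HPW} the Weyl conditions are standing hypotheses, and the equivalence is phrased as one between \eqref{QE} and \eqref{WP}. In that phrasing it must be understood that $\psi$ and $w$ solve the system \eqref{ode1}--\eqref{ode2} below, which is what \eqref{QE} becomes for such a metric. Theorem \ref{main} and this reduction together cover both formulations.
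\end{remark}

\begin{remark}
The proof in \cite{HPW} develops identities for two modified curvature tensors. It then applies the theory of Codazzi tensors on the set where $\nabla w\neq0$ \emph{and} $\Ric$ has two distinct eigenvalues. Real analyticity and a separate classification of the Einstein case allow one to assume that this set is dense, and the local pieces are then patched together. The statement about $\kappa$ uses weighted versions of volume comparison, Myers' theorem and the splitting theorem, as well as a phase plane analysis.

The main change here is to work on the set where $\nabla w\ne0$ \emph{or} $\Ric$ has a simple eigenvalue. By uniqueness for an ODE, a geodesic normal to a regular level set cannot leave this larger set before it reaches a pole or the boundary. The normal exponential map of a single level set is therefore a covering by a warped product, and neither patching nor a separate Einstein case is needed. The statement about $\kappa$ follows from a Riccati inequality.
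\end{remark}

\begin{remark}
The local structure at regular points of $w$ was also obtained by Catino, Mantegazza, Mazzieri and Rimoldi \cite{CMMR} for locally conformally flat metrics, and by Catino \cite{Ca} when $W$ is harmonic and $W(\nabla w,\cdot,\cdot,\cdot)=0$. See also \cite{Ho} for multiply warped products. Hashemi \cite{Ha} revisits the theorem of \cite{HPW}, and Cao, Li and Siene \cite{CLS} remove the radial hypothesis for $n\ge5$. Both of these papers use analyticity and Codazzi tensors. The conformally flat static case, which corresponds to $m=1$, goes back to Kobayashi \cite{Ko} and Lafontaine \cite{La}.

Several of our ingredients are borrowed. The computation in Proposition \ref{algebra} is the $D$-tensor identity of Cao and Chen \cite{CC}, carried over to \eqref{QE} by Chen and He \cite{CH}, with its trace terms left uncomputed. The integration of an umbilic foliation and the treatment of poles follow the classical pattern of Brinkmann \cite{Br} and Tashiro \cite{Ta}. The Riccati inequality in Lemma \ref{sign} is the one behind Qian's comparison theorems \cite{Qi}, and the variables $x,y$ of that lemma appear in \cite{HPW}. None of the results of these papers is used in the proof.
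\end{remark}

Section 2 contains two lemmas on the ODE system, Section 3 gives the local structure, and Section 4 completes the proof.

\section{Warped products over an interval}

We write $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,V)=g(R(X,Y)Z,V)$. For a $1$-form $\theta$ and a symmetric $2$-tensor $B$, put
\[
(\theta\wedge B)(X,Y,Z)=\theta(X)B(Y,Z)-\theta(Y)B(X,Z).
\]
If $g$ and $w$ have the form \eqref{WP}, the standard warped product formulas \cite[Chapter 7]{ON} give
\begin{align}
\Hess w&=w''\df t^2+w'\frac{\psi'}{\psi}\,(g-\df t^2),\label{hess}\\
\Ric&=-(n-1)\frac{\psi''}{\psi}\,\df t^2+\Ric_L-\big(\psi\psi''+(n-2)(\psi')^2\big)g_L,\label{ric}\\
R(\cdot,\cdot,\partial_t,\cdot)&=\frac{\psi''}{\psi}\,\df t\wedge g.\label{curv}
\end{align}
The fiber part of \eqref{QE} says that $\Ric_L$ is $g_L$ times a function of $t$ alone, and this function is constant because $\Ric_L$ does not depend on $t$. So, where $\psi,w>0$, equation \eqref{QE} holds if and only if $\Ric_L=\kappa g_L$ for a constant $\kappa$ and
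\begin{align}
(n-1)\frac{\psi''}{\psi}+m\frac{w''}{w}&=-\lambda,\label{ode1}\\
\frac{\psi''}{\psi}+(n-2)\Big(\frac{\psi'}{\psi}\Big)^2+m\frac{\psi'w'}{\psi w}&=\frac{\kappa}{\psi^2}-\lambda.\label{ode2}
\end{align}
This system can be solved for $(\psi'',w'')$. Hence, for fixed $\kappa$, a positive solution is determined by the values of $\psi,\psi',w,w'$ at one point.

\begin{lemma}\label{nondeg}
Let $(\psi,w)$ be a positive solution of \eqref{ode1}--\eqref{ode2} on an open interval. If $w$ is not constant, then $w'$ and $w''$ have no common zero.
\end{lemma}

\begin{proof}
Suppose $w'(T)=w''(T)=0$. Let $\varphi$ solve $(n-1)\varphi''=-\lambda\varphi$ with the same value and derivative as $\psi$ at $T$. By \eqref{ode1}, also $\varphi''(T)=\psi''(T)$. The function
\[
\varphi\varphi''+(n-2)(\varphi')^2+\lambda\varphi^2=(n-2)\Big((\varphi')^2+\frac{\lambda}{n-1}\varphi^2\Big)
\]
is constant, and by \eqref{ode2} its value at $T$ is $\kappa$. So $\varphi$ and the constant $w(T)$ solve the system near $T$, and by uniqueness $w$ is constant near $T$. The set of common zeros is thus open and closed, so it is empty.
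\end{proof}

The next lemma will give the last assertion of the theorem.

\begin{lemma}\label{sign}
Let $(\psi,w)$ be a positive solution of \eqref{ode1}--\eqref{ode2} on $(a,b)$ with $w$ non-constant. Assume that at each finite endpoint $w$ and $\psi'$ tend to $0$ and $\psi$ has a positive limit. If $\lambda\ge0$ and $\kappa\le0$, then $\lambda=\kappa=0$ and $\psi$ is constant.
\end{lemma}

\begin{proof}
Put $x=\psi'/\psi$, $y=w'/w$, $V=\psi^{n-1}w^m$ and $H=V'/V=(n-1)x+my$. The system becomes
\begin{equation}\label{riccati}
H'=-\lambda-(n-1)x^2-my^2,\qquad (Vx)'=V(\kappa\psi^{-2}-\lambda).
\end{equation}
By Cauchy--Schwarz, $H'\le-H^2/(n+m-1)$. As $H$ cannot blow up inside $(a,b)$, we have $H\ge0$ if $b=\infty$, and $H\le0$ if $a=-\infty$. If both held, then $H\equiv0$ and hence $y\equiv0$, which is excluded. After reversing $t$ we may therefore assume that $a$ is finite.

The function $Vx$ is non-increasing and tends to $0$ at each finite endpoint. Thus $x\le0$, so $\psi\le\psi(a)$ and
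\[
\kappa\psi^{-2}-\lambda\le-c,\qquad\text{where } c=\lambda-\kappa\psi(a)^{-2}\ge0.
\]
Suppose $c>0$. Then $Vx$ is strictly decreasing, which forces $b=\infty$ and so $H\ge0$. By the first equation in \eqref{riccati}, $x$ and $y$ are square integrable near $\infty$, so $Hx$ is integrable there. The second equation gives $x'\le-c-Hx$. Hence $x\to-\infty$, contradicting its square integrability. Therefore $c=0$. This means $\lambda=\kappa=0$, and then $Vx\equiv0$.
\end{proof}

\begin{example}\label{cosh}
The pair $\psi=w=\cosh t$ solves the system with $\lambda=-(n+m-1)$ and $\kappa=-(n+m-2)$. With a hyperbolic fiber, it satisfies all the hypotheses of Theorem \ref{main}, and $\nabla w$ vanishes on the hypersurface $t=0$. So critical points of $w$ need not be isolated, contrary to a statement in the introduction of \cite{Ha}, and a global proof has to cross such hypersurfaces.
\end{example}

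\section{The local structure}

Let $(M,g,w)$ be a $(\lambda,n+m)$-Einstein manifold. Its Schouten and Cotton tensors are
\[
S=\Ric-\frac{\scal}{2(n-1)}g,\qquad C(X,Y,Z)=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z).
\]
By the \emph{Weyl conditions} we mean $C=0$ and $W(\nabla w,\cdot,\cdot,\nabla w)=0$.

\begin{proposition}\label{algebra}
\textup{(a)} Assume the Weyl conditions. At an interior point where $\nabla w\ne0$, the vector $\nabla w$ is an eigenvector of $\Ric$ and of $\Hess w$, and both tensors are multiples of $g$ on $(\nabla w)^\perp$.

\textup{(b)} If $(M,g,w)$ has the form \eqref{WP} with $L$ Einstein, then the Weyl conditions hold.
\end{proposition}

\begin{proof}
Put $R_w=R(\cdot,\cdot,\nabla w,\cdot)$ and $W_w=W(\cdot,\cdot,\nabla w,\cdot)$. Write $A\equiv B$ if $A-B=\theta\wedge g$ for some $1$-form $\theta$. The definition of $W$ reads
\[
R_w=W_w-\frac1{n-2}\big(\df w\wedge S+S(\nabla w,\cdot)\wedge g\big).
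\]
By \eqref{QE}, $m\Hess w-wS$ is a function times $g$. Differentiate this relation, skew-symmetrize, and use the Ricci identity. Together with the previous formula, this gives
\begin{equation}\label{two}
R_w\equiv W_w-\frac{1}{n-2}\,\df w\wedge S,\qquad mR_w\equiv wC+\df w\wedge S.
\end{equation}

(a) Since $C=0$, there is a $1$-form $\theta$ with
\[
\frac{n+m-2}{n-2}\,\df w\wedge S=mW_w+\theta\wedge g.
\]
Let $\nu=\nabla w/|\nabla w|$, let $X,Y\perp\nu$, and let $E_1,\dots,E_{n-1}$ be an orthonormal basis of $\nu^\perp$. Evaluate this identity on $(\nu,X,Y)$, on $(X,\nu,\nu)$, and on $(X,E_i,E_i)$ summed over $i$. The Weyl term vanishes each time: by hypothesis, by skew-symmetry, and because $W$ is trace-free, respectively. With $c=\frac{n+m-2}{n-2}|\nabla w|>0$ we obtain
\[
cS(X,Y)=\theta(\nu)g(X,Y),\qquad -cS(X,\nu)=\theta(X),\qquad 0=(n-2)\theta(X).
\]
This proves the assertion for $S$, hence for $\Ric$ and $\Hess w$.

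(b) Where $\psi,w>0$, we have $\df w\wedge S\equiv0$ by \eqref{ric} and $R_w\equiv0$ by \eqref{curv}. So \eqref{two} gives $W_w\equiv0$ and $C\equiv0$. Both tensors are trace-free in their last two arguments, $C$ by the contracted Bianchi identity, whereas $\theta\wedge g$ has trace $(n-1)\theta$. Hence both vanish, and by continuity they vanish on all of $M$.
\end{proof}

Now consider the open set
\[
U=\{p\in\operatorname{int}M:\ \nabla w(p)\ne0\ \text{ or }\ \Hess w\text{ has a simple eigenvalue at }p\}.
\]
The regular points of $w$ are dense in $U$, because $\Hess w\neq0$ near a point where it has a simple eigenvalue.

\begin{proposition}\label{local}
Assume the Weyl conditions. Then every $p\in U$ has a neighborhood in which $g$ and $w$ have the form \eqref{WP} with $\psi>0$. The lines $\mathbb R\partial_t$ define a smooth line field $\ell$ on $U$.
\end{proposition}

\begin{proof}
We first find a smooth unit field $\nu$ and a function $\eta$ near $p$ such that, for all $X\perp\nu$,
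\begin{equation}\label{umbilic}
\df w(X)=0,\qquad \Ric(X,\nu)=0,\qquad \nabla_\nu\nu=0,\qquad\nabla_X\nu=\eta X.
\end{equation}
If $\nabla w(p)\ne0$, take $\nu=\nabla w/|\nabla w|$. For any $Y$, the vector $\nabla_Y\nu$ is the component of $\nabla_Y\nabla w/|\nabla w|$ orthogonal to $\nu$, so \eqref{umbilic} follows from Proposition \ref{algebra}(a). Otherwise take a smooth unit eigenfield $\nu$ for a simple eigenvalue of $\Hess w$. Since $n-1\ge2$, Proposition \ref{algebra}(a) shows that $\nu=\pm\nabla w/|\nabla w|$ at regular points. So \eqref{umbilic} holds with $\eta=\operatorname{div}\nu/(n-1)$ on a dense set, hence everywhere near $p$.

As $\nabla\nu$ is symmetric, $\nu=\nabla t$ for a function $t$ near $p$. For fields $X,Y$ tangent to the level sets of $t$,
\[
R(X,Y)\nu=\nabla_X(\eta Y)-\nabla_Y(\eta X)-\eta[X,Y]=X(\eta)Y-Y(\eta)X.
\]
Taking the trace gives $0=\Ric(Y,\nu)=-(n-2)Y(\eta)$. Thus $\eta$, like $w$, is locally a function of $t$. In coordinates given by the flow of $\nu$, the equation $\mathcal L_\nu g=2\eta(g-\df t^2)$ integrates to \eqref{WP} with $\psi'/\psi=\eta$.

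Finally, $\mathbb R\partial_t=\mathbb R\nabla w$ at regular points, so by density these lines do not depend on any choices.
\end{proof}

\section{Proof of Theorem \ref{main}}

One implication is Proposition \ref{algebra}(b). For the other, assume the Weyl conditions. By Sard's theorem, $w$ takes a positive regular value. Let $L$ be a component of the corresponding level set, with induced metric $g_L$ and unit normal $\nu=\nabla w/|\nabla w|$. It is closed in $M$, hence complete.

By Proposition \ref{local} and Section 2, $\Ric_L=\kappa g_L$, and the quantities $\kappa$, $w$, $|\nabla w|$ and $\eta$ are locally constant on $L$, hence constant. Let $(\psi,h)$ be the maximal positive solution of \eqref{ode1}--\eqref{ode2}, with $h$ in the role of $w$, for this $\kappa$ and the initial data
\[
\psi(0)=1,\qquad\psi'(0)=\eta|_L,\qquad h(0)=w|_L,\qquad h'(0)=|\nabla w|\big|_L\ne0.
\]
Let $(a,b)$ be its domain. For $p\in L$, let $\gamma_p$ be the geodesic with $\gamma_p'(0)=\nu(p)$, and put $\Phi(t,p)=\gamma_p(t)$.

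\medskip
\noindent\emph{Step 1. The map $\Phi$ is defined on $(a,b)\times L$, and}
\begin{equation}\label{pullback}
\Phi^*g=\df t^2+\psi^2g_L,\qquad w\circ\Phi=h.
\end{equation}

The unit speed integral curves of $\ell$ are geodesics. So, as long as $\gamma=\gamma_p$ stays in $U$, it is a $t$-line in the local warped products of Proposition \ref{local}. Rescale their fibers so that the warping functions agree on overlaps along $\gamma$ and equal $1$ at $p$. Their Einstein constants then agree too, by \eqref{ode2}. By uniqueness for the system,
\begin{equation}\label{along}
w(\gamma(t))=h(t),\qquad \eta(\gamma(t))=\psi'(t)/\psi(t),
\end{equation}
where $\eta$ is computed from the local unit section $\nu$ of $\ell$ which extends $\gamma'$.

Suppose that $\gamma$ is defined and lies in $U$ on $[0,T)$, where $0<T<b$. By completeness it has a limit $q$ at $T$. Since $w(q)=h(T)>0$, the point $q$ is interior, and $\gamma$ continues through it. By continuity $\nabla w(q)=h'(T)\gamma'(T)$, and by \eqref{hess} the eigenvalues of $\Hess w$ at $q$ are
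\[
h''(T)\ \text{ on }\gamma'(T),\qquad h'(T)\psi'(T)/\psi(T)\ \text{ on }\gamma'(T)^\perp.
\]
If $h'(T)\ne0$, then $q$ is a regular point. If $h'(T)=0$, then $h''(T)\neq0$ by Lemma \ref{nondeg}, so $h''(T)$ is a simple eigenvalue. In both cases $q\in U$. Negative times are treated alike, so $\gamma$ is defined and lies in $U$ on all of $(a,b)$.

For $X\in T_pL$, the field $J(t)=\df\Phi_{(t,p)}(X)$ is orthogonal to $\gamma'$ by the Gauss lemma. By \eqref{umbilic} and \eqref{along}, $J'=\nabla_J\nu=(\psi'/\psi)J$. Hence
\begin{equation}\label{jacobi}
J=\psi E,\qquad\text{where $E$ is parallel along $\gamma$ and } E(0)=X.
\end{equation}
This proves \eqref{pullback}.

\medskip
\noindent\emph{Step 2. Each finite endpoint of $(a,b)$ is a boundary end or a pole.}

Say $b<\infty$. By completeness every $\gamma_p$ has a limit at $b$. If we extend $g$ to an open collar beyond $\partial M$, these geodesics continue past $b$, so $\Phi$ extends smoothly to $(a,b]\times L$. Along any one of them, $r=\Ric(\gamma',\gamma')$ is smooth up to $b$, and \eqref{ric} and \eqref{QE} give the linear equations
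\[
(n-1)\psi''=-r\psi,\qquad mh''=(r-\lambda)h.
\]
So $\psi$ and $h$ extend smoothly to $b$, and neither has a double zero there. By maximality, one of them vanishes at $b$.

Suppose $h(b)=0$. Then $\Phi$ maps $\{b\}\times L$ into $\partial M$, where $\Hess w=0$. Therefore $h'\psi'/\psi\to0$ at $b$. As $h'(b)\ne0$, we get $\psi'/\psi\to0$, so that
\begin{equation}\label{bdry}
\psi(b)>0,\qquad\psi'(b)=0.
\end{equation}
By \eqref{pullback}, $\Phi$ is then a local diffeomorphism of manifolds with boundary near $\{b\}\times L$.

Suppose instead that $h(b)>0$ and $\psi(b)=0$. By \eqref{jacobi}, $\Phi$ maps $\{b\}\times L$ to a single interior point $q$. The map $u(p)=-\gamma_p'(b)$ from $L$ to the unit sphere of $T_qM$ has differential
\[
\df u(X)=-J'(b)=-\psi'(b)E(b).
\]
Since $\psi'(b)\ne0$, it is a local isometry up to a constant factor. As $L$ is complete, $u$ is a covering, and as $n\ge3$, it is a diffeomorphism. Thus $L$ is a round sphere. Collapse $\{b\}\times L$ to a point, and use $(b-t)u(p)\in T_qM$ as a chart around that point. In this chart $\Phi$ is $\exp_q$, which is a local diffeomorphism near the origin.

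\medskip
\noindent\emph{Step 3. Conclusion.}

Let $\widehat M$ be $(a,b)\times L$ with its boundary ends and poles added. We have shown that $\Phi:\widehat M\to M$ is a local diffeomorphism of manifolds with boundary. The metric $\Phi^*g=\df t^2+\psi^2g_L$ is complete. Indeed, if there is a pole then $L$ is compact, and otherwise $L$ is complete and $\psi$ has a positive lower bound on every bounded range of $t$. Curves of finite length in $M$ therefore lift to $\widehat M$, and $\Phi$ is a Riemannian covering. Since $M$ is simply connected, $\Phi$ is an isometry, and \eqref{pullback} is the required form \eqref{WP}.

Finally, let $\lambda\ge0$ and suppose that $\kappa\le0$. There is no pole, as $L$ is not a round sphere. By \eqref{bdry}, Lemma \ref{sign} applies to $(\psi,h)$. It shows that $\kappa=0$ and that $\psi$ is constant.\qed

\begin{remark}
Simple connectivity was used only to see that the covering $\Phi$ is injective. Without it, the same proof shows that $(M,g,w)$ is covered by a solution of the form \eqref{WP}.
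\end{remark}

\end{document}
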